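\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\xF}{x^{\mathrm F}}
\newcommand{\wF}{w^{\mathrm F}}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Vanishing Regret for Price-based Network Revenue Management\\ in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In price-based network revenue management, a seller prices products that draw on fixed inventories over $T$ periods. Dynamic programming finds the optimal policy, but its state space grows like $T$ raised to the number of resources. Known tractable policies come within a constant of the optimum when the fluid model is non-degenerate, and within a logarithmic term more generally. We prove two results. First, for every $\varepsilon>0$ there is a policy whose expected total revenue is within $\varepsilon$ of the optimum and which, for a fixed network, is computed in time polynomial in $\ln T$ and $1/\varepsilon$. Revenue is assumed to be strongly concave and locally smooth, and no non-degeneracy is required. Second, the same computation gives the optimal value itself to within $\varepsilon$. These results answer two questions of Wang and Wang (2022) in the standard model with one customer per period. The first also holds for accept/reject decisions with continuous rewards, where the best previous guarantee was $O(\ln^2T)$.
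\end{abstract}

\section{Introduction}

This paper concerns a seller who has $T$ periods in which to sell products made from $m$ resources (Gallego and van Ryzin 1994, 1997). The initial inventory is $y_T\in\Z_+^m$ and cannot be replenished. One customer arrives in each period, and the visit ends in one of $n$ \emph{outcomes}. An outcome $j$ is the sale of a product or no sale, and it consumes $A_j\in\Z^m_+$, the $j$th column of a matrix $A$. Posting prices amounts to choosing the vector $d$ of outcome probabilities from a set $\cD$. We call $d$ an \emph{action}. It earns expected revenue $r(d)$.

We allow prices to depend on an observable customer \emph{type}. Types are i.i.d., and type $\theta$ has probability $\lambda_\theta>0$. Each outcome belongs to one type, and each type has a null outcome that consumes nothing. If $B$ is the type--outcome incidence matrix, then
\[
\cD\subseteq\cS:=\{d\in\mathbb R^n_+: Bd=\lambda\}.
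\]
The classical pricing problem has a single type.

An action $d$ is \emph{available} at inventory $y$ if $A_j\le y$ whenever $d_j>0$. A policy chooses an available action in each period, using the past and possibly its own randomization. With $t$ periods remaining, the optimal expected revenue satisfies $V_0=0$ and
\begin{equation}\label{bellman}
V_t(y)=\max_{d\in\cD\text{ available at }y}\Big\{r(d)+\sum_{j:\,d_j>0}d_jV_{t-1}(y-A_j)\Big\}.
\end{equation}
The \emph{regret} of a policy $\pi$ with expected revenue $V^\pi$ is $V_T(y_T)-V^\pi$.

\subsection{Existing Results on the Fluid Model and Re-solving}

When inventories are proportional to $T$, the dynamic program (DP) \eqref{bellman} has order $T^{m+1}$ states. The usual substitute is the fluid model
\begin{equation}\label{fluid}
x(b):=\arg\max\{r(d): d\in\cD,\ Ad\le b\}.
\end{equation}
We write $x(t,y)=x(y/t)$ and $\xF=x(T,y_T)$. Static pricing uses $\xF$ throughout, and re-solving uses $x(t,y)$ in state $(t,y)$. The following results hold under their authors' regularity assumptions. We quote them for context and do not use them.

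\begin{theorem}[Gallego and van Ryzin 1997; Jasin 2014]
$V_T(y_T)\le Tr(\xF)$. Static pricing earns $Tr(\xF)-O(\sqrt T)$. Under a non-degeneracy condition, re-solving earns $Tr(\xF)-O(\ln T)$.
\end{theorem}

\begin{theorem}[Wang and Wang 2022]\label{ww}
If the set of binding constraints in \eqref{fluid} is the same for all $b$ near $y_T/T$, then re-solving has regret $O(1)$. For one product with scarce inventory and noise variance bounded below, $Tr(\xF)-V_T(y_T)=\Omega(\ln T)$.
\end{theorem}

Wang and Wang leave two questions open. Can some policy attain constant regret without the condition on binding constraints? Is there a benchmark within $O(1)$ of the optimal value?

\subsection{Our Results: Vanishing Regret and an Accurate Benchmark}

Our first result, Theorem~\ref{main}, removes the non-degeneracy condition and replaces the constant by an arbitrary $\varepsilon>0$. It gives a policy with regret at most $\varepsilon$ whose planning cost is
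\[
(C\ln T/\varepsilon)^{O(m+n)}.
\]
The error is additive, on a total revenue of order $T$. Constraints may bind with zero shadow price, shadow prices may be non-unique, and products may be on the verge of being withdrawn.

Our second result, Theorem~\ref{value}, computes $V_T(y_T)$ to within $\varepsilon$ at the same cost when there is a single type. It thus accounts for the logarithmic gap in Theorem~\ref{ww} and for the constant-order term as well.

Both results come from a \emph{coarse model}. This is a DP on polylogarithmically many time blocks and inventory levels, in which the controller sees the noise of a block before acting. We show that the coarse model loses essentially no more than the optimal policy does. We then show that the seller can imitate it, one block late, at almost no cost.

\section{Related Work}

The closest work is Wang and Wang (2022). We follow their idea of comparing a policy directly with the optimal one through a coupling. Their model allows general bounded demand noise, while ours is the model with one customer per period, which includes their Bernoulli example. Atar and Reiman (2012) obtain optimality on the diffusion scale. Ao, Jiang and Simchi-Levi (2026) prove a logarithmic bound against the fluid value that allows zero shadow prices and changing binding sets.

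For accept/reject decisions with finitely many fares, regret is bounded without non-degeneracy (Bumpensanti and Wang 2020; Vera and Banerjee 2021). With continuous rewards, the gap to the hindsight optimum is $O(\ln T)$ under regularity conditions (Bray 2025; see also Chen and Wang 2025). With finitely many consumption vectors and densities bounded below, it is $O(\ln^2T)$ (Besbes, Kanoria and Kumar 2022; Jiang, Ma and Zhang 2022). Zhang (2026) shows that $\ln^2T$ is tight, so comparison with hindsight cannot yield a smaller bound. Our Lemma~\ref{crude} is a variant of the upper bound of Jiang, Ma and Zhang. It borrows their use of type counts in the benchmark and their rounding of small rates to zero.

Coarse approximations of control problems are classical (Kushner and Dupuis 2001), as are piecewise constant controls (Krylov 1999). Yan, Wang and Ying (2024) correct a degenerate fluid model of restless bandits by a Gaussian stochastic program. Approximation schemes for stochastic DPs use rounded states and block policies (Halman et al.\ 2014; Fu, Li and Xu 2018). Their guarantees are multiplicative, so an additive error $\varepsilon$ here would require relative accuracy $\varepsilon/T$. We know of no earlier scheme for our problem with vanishing regret and planning time polylogarithmic in $T$.

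\section{Main Results}

Let $|\cdot|$ be the Euclidean norm. We make two assumptions, with positive constants $\mu,M,\rho$.
\begin{enumerate}
\item[A1.] \textbf{(Strong Concavity)} The set $\cD$ is compact and convex. It contains the \emph{null action}, which puts all mass on null outcomes. On $\cD$ the function $r$ is continuous, $|r|\le M$, and $r(d)+\frac\mu2|d|^2$ is concave.
\item[A2.] \textbf{(Local Smoothness)} Every $d\in\cS$ with $|d-\xF|\le\rho$ lies in $\cD$. On this set $r$ agrees with a differentiable function whose gradient is $M$-Lipschitz and has norm at most $M$.
\end{enumerate}
Assumption A2 allows any number of coordinates of $\xF$ to be zero or arbitrarily small. Neither assumption restricts binding constraints or dual solutions.

For example, suppose product $j$ sells with probability $\alpha_j-\beta_jp_j$ at price $p_j\in[0,\alpha_j/\beta_j]$, where $\alpha_j,\beta_j>0$ and $\sum_j\alpha_j\le1$. Then $\xF_j\le\alpha_j/2$, so the assumptions hold for every inventory with the same constants. For multinomial logit demand, restrict $\cD$ by a small positive lower bound on the no-purchase probability. The assumptions then hold uniformly over inventories with $y_T/T$ bounded away from zero, because $\xF$ stays away from the boundary.

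Throughout, $C$ and $O(\cdot)$ denote constants that depend only on $A,B,\lambda,\mu,M,\rho$. Constants in exponents are absolute. An \emph{operation} is an elementary operation on real numbers, a table lookup, a random draw, an evaluation of $r$ or $\nabla r$, or the solution of one static concave program in $n$ variables, namely \eqref{fluid} or the maximization in \eqref{bellman} at one state.

\subsection{Vanishing Regret without Non-degeneracy}

\begin{theorem}\label{main}
Assume A1 and A2. For every $T\ge3$ and $\varepsilon\in(0,1]$ there is a randomized policy $\pi$ with
\[
V^\pi\ge V_T(y_T)-\varepsilon .
\]
The policy is computed with $(C\ln T/\varepsilon)^{O(m+n)}$ operations. It then uses $O(mn)$ operations per period and changes its action at most $(C\ln T/\varepsilon)^{O(1)}$ times.
\end{theorem}

In particular, polylogarithmic planning gives regret $1/\ln T$. Planning time $O(T)$, which is the time needed just to serve the customers, gives regret $T^{-\Omega(1/(m+n))}$. The policy is described in Section~\ref{sec:policy}. Its analysis rests on the following fact about the optimal policy.

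\begin{proposition}\label{tame}
Assume A1 and A2, and let $y_t$ and $d_t$ be the inventory and action of the optimal DP policy with $t$ periods remaining. There is $R=O(\ln^2T)$ such that, with probability at least $1-T^{-10}$, for all $t\ge C\ln^4T$,
\[
|x(t,y_t)-\xF|\le R/\sqrt t\qquad\text{and}\qquad|d_t-\xF|\le R/\sqrt t .
\]
\end{proposition}

\subsection{An Accurate Benchmark}

\begin{theorem}\label{value}
Assume A1 and A2 and a single customer type. For $T\ge3$ and $\varepsilon\in(0,1]$, a number $\tilde V$ with $|\tilde V-V_T(y_T)|\le\varepsilon$ can be computed with $(C\ln T/\varepsilon)^{O(m+n)}$ operations.
\end{theorem}

The dependence on the size of the network cannot be made polynomial in either theorem, under standard complexity assumptions. The Appendix gives the short reduction.

\section{Proofs}

Time is counted backwards, so period $t$ has $t$ periods remaining. Put $\ell=\ln T$ and
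\[
\delta=\varepsilon/(C_*\ell^5).
\]
The constant $C_*$ is chosen last, and no other constant depends on it. If $T\le\delta^{-8}$, we solve \eqref{bellman} exactly, which proves both theorems. So assume $T>\delta^{-8}$. In particular, $T$ exceeds any given constant. We write ``w.h.p.''\ for ``with probability $1-O(T^{-10})$''.

Let $\bar a\ge1$ bound the entries of $A$, and let $\be_j$ be the $j$th unit vector. In each type, choose as \emph{pivot} an outcome with the largest $\xF_j$. After decreasing $\rho$, we may assume $\xF_i\ge2\rho$ for every pivot $i$. Let $i(j)$ be the pivot of the type of $j$. We use two published results.
\begin{enumerate}
\item[(F)] A martingale with increments bounded by $2$ and total conditional variance at most $v$ deviates by at most $C(\sqrt{v\ell}+\ell)$ w.h.p.\ (Freedman 1975).
\item[(S)] Fix a matrix $Q$. If $\max\{g\cdot X:QX\le f\}$ and $\max\{g\cdot X:QX\le f'\}$ are finite, then each optimal solution of the first is within $C_Q|f-f'|$ of an optimal solution of the second. The constant $C_Q$ depends only on $Q$ (Cook et al.\ 1986; Schrijver 1986, Theorem 10.5).
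\end{enumerate}

Section~\ref{sec:opt} proves Proposition~\ref{tame}. Section~\ref{sec:coarse} builds the coarse model, and Section~\ref{sec:lower} compares it with the optimal policy. Section~\ref{sec:policy} defines and analyzes our policy, and Section~\ref{sec:end} completes the proofs.

\subsection{Properties of the Optimal Policy}\label{sec:opt}

Call a state $(t,y)$ with $t\le T$ \emph{regular} if $|x(t,y)-\xF|\le\rho/2$. The first lemma is a local form of a known Lipschitz property (Yen 1995). We prove it by the decomposition of Cook et al.\ (1986).

\begin{lemma}\label{lip}
If $b,b'\ge0$, $|x(b)-\xF|\le\rho/2$ and $|b-b'|\le1/C$, then $|x(b)-x(b')|\le C|b-b'|$. In particular, from a regular state with $t\ge C$, one period changes the fluid solution by $O(1/t)$.
\end{lemma}

\begin{proof}
Let $x=x(b)$ and $x'=x(b')$, and let $Q$ stack $A$, $B$ and the identity. Consider the pointed cone of vectors $u$ such that each entry of $Qu$ is zero or has the sign of the corresponding entry of $Q(x'-x)$. Only finitely many such cones exist. Hence $x'-x=\sum_{h\le n}\alpha_hu_h$ with $\alpha_h\ge0$ and bounded integer vectors $u_h$ in the cone.

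Call $u_h$ \emph{blocked} if, for some resource $k$, either $(Ax)_k=b_k$ and $(Au_h)_k>0$, or $(Ax')_k=b'_k$ and $(Au_h)_k<0$. In both cases
\[
\alpha_h\le|(A(x'-x))_k|\le|b_k-b'_k|.
\]
Write $x'-x=u+v$, where $v$ collects the blocked terms. Then $|v|\le C|b-b'|$. By the sign conditions, $x+u$ and $z:=x+v$ lie in $\cS$. We may assume $|v|\le\rho/4$, so $z\in\cD$.

For small $s>0$, the point $x+su$ is feasible for $b$, so $\nabla r(x)\cdot u\le0$. Likewise $x'-su=(1-s)x'+sz$ is feasible for $b'$, so concavity gives $r(z)\le r(x')$. Strong concavity at $z$ now yields
\[
\tfrac\mu2|u|^2\le\nabla r(z)\cdot u\le(\nabla r(z)-\nabla r(x))\cdot u\le M|v||u| .
\]
This proves the first claim. For the second, $x(b)$ depends only on $\min\{b,\bar a\one\}$. When $y/t$ is replaced by $(y-A_j)/(t-1)$, each coordinate of this vector changes by at most $\bar a/(t-1)$.
\end{proof}

Fix a regular state $(t,y)$, and let $x=x(t,y)$ and $g=\nabla r(x)$. Define
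\[
c(d)=r(x)+g\cdot(d-x)-r(d),\qquad H(y,\Lambda)=\max\{g\cdot X:X\ge0,\ BX=\Lambda,\ AX\le y\}.
\]
Then $c$ is convex and $\frac\mu2|d-x|^2\le c(d)\le4M$. By A2 and the optimality of $x$, the vector $tx$ is optimal for $H(y,t\lambda)$. Put
\[
U=t\,(r(x)-g\cdot x)+\E H(y,\Lambda),
\]
where $\Lambda$ counts the types of $t$ customers. If a policy $\pi$ takes actions $d_s$ and produces the vector $N$ of outcome counts, then $\E N=\E\sum_sd_s$. Therefore
\begin{equation}\label{loss}
U-V^\pi=\E\Big[\sum_{s\le t}c(d_s)+\big(H(y,BN)-g\cdot N\big)\Big].
\end{equation}
We call the bracket the \emph{loss}. Both of its parts are nonnegative, and it is at most $6MT$. Since $U$ does not depend on $\pi$, the optimal policy minimizes expected loss.

\begin{lemma}\label{crude}
From any regular state, the optimal expected loss is $O(\ell^2)$. Consequently there is $\Gamma=C\ell^2$ such that the optimal policy satisfies $\E\sum_{s\le t}|d_s-x|^2\le\Gamma$.
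\end{lemma}

\begin{proof}
We construct a policy that works in phases. A phase starts with $s$ periods and inventory $y'$ remaining, and lasts $\lfloor s/2\rfloor$ periods. It has a \emph{plan} $\xi\in\cS$ such that $s\xi$ is optimal for $H(y',s\lambda)$. The first plan is $x$.

The action in the phase is obtained from $\xi$ by moving each non-pivot entry smaller than $C_0\sqrt{\ell/s}$ onto its pivot. The policy switches permanently to the null action when a phase would start with $s<C_0'\ell$. It also does so if the action is outside $\cD$ or unavailable. We choose $C_0$ large, and then $C_0'$ large.

Suppose $|\xi-\xF|\le3\rho/4$. Let $N'$ be the counts in the phase, ignoring availability, and let $\Lambda'$ be the type counts of all $s$ remaining customers. By (F), w.h.p.\ both are within $C\sqrt{s\ell}$ of their means. By (S), $H(y',\Lambda')$ then has an optimal solution $X$ within $C\sqrt{s\ell}$ of $s\xi$. These constants do not depend on $C_0$.

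The phase uses only half of the plan. Hence $N'_j+1\le X_j$ for every offered outcome $j$. For non-pivots this holds because $s\xi_j\ge C_0\sqrt{s\ell}$, and for pivots because $\xi_j\ge\rho$ and $s\ge C_0'\ell$. Other outcomes have $N'_j=0$. So the action stays available, and $N'\le X$ gives
\begin{equation}\label{tele}
H(y',\Lambda')=g\cdot N'+H(y'-AN',\Lambda'-BN').
\end{equation}

Let $s'=s-\lfloor s/2\rfloor$. The vector $s'\xi$ is optimal for $H(y'-\lfloor s/2\rfloor A\xi,s'\lambda)$. By (S), we can choose the next plan within $O(\sqrt{\ell/s})$ of $\xi$. These changes grow geometrically, so each plan is within $O(\sqrt{\ell/s})$ of $x$. For large $C_0'$ this maintains $|\xi-\xF|\le3\rho/4$ and keeps the actions in $\cD$.

Each of the $O(\ell)$ phases thus adds $O(\ell)$ to $\sum c(d_s)$. By \eqref{tele}, all remaining loss comes from the last $O(\ell)$ periods, and it is $O(\ell)$. The exceptional events contribute $O(\ell T^{-9})$.
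\end{proof}

A restart argument of John--Nirenberg type turns this bound into one that holds w.h.p. Let $I=\lceil10\log_2T\rceil$, $R_0=CI\sqrt\Gamma=O(\ell^2)$ and $t_{\min}=CR_0^2$. The last constant is chosen so that $R_0/\sqrt{t_{\min}}$ is as small as needed below.

\begin{lemma}\label{restart}
Suppose $2t_{\min}\le t\le T$ and $x=x(t,y)$ satisfies $|x-\xF|\le\rho/4$. Run the optimal policy from $(t,y)$, and let $x_s=x(s,y_s)$. With probability at least $1-T^{-10}$,
\[
|x_s-x|\le R_0/\sqrt s\quad(t_{\min}\le s\le t)\qquad\text{and}\qquad\sum_{t/2<s\le t}|d_s-x|^2\le R_0^2 .
\]
\end{lemma}

\begin{proof}
Put $\sigma_0=t$. Let $\sigma_{i+1}$ be the first later period $s\ge t_{\min}$, if there is one, in which
\[
s|x_s-x_{\sigma_i}|^2>16\Gamma\qquad\text{or}\qquad\sum_{s<q\le\sigma_i}|d_q-x_{\sigma_i}|^2>4\Gamma .
\]
These are stopping times. We argue by induction over the periods in the first $I$ stretches. Lemma~\ref{lip} gives $|x_s-x_{\sigma_i}|\le5\sqrt{\Gamma/s}$ from $\sigma_i$ up to and including $\sigma_{i+1}$. Hence $|x_s-x|\le5I\sqrt{\Gamma/s}\le\rho/4$, and all these states are regular.

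Write $\sigma=\sigma_i$ and $\sigma'=\sigma_{i+1}$, and condition on the history at $\sigma$. When $\sigma'$ exists,
\[
\sigma'|x_{\sigma'}-x_\sigma|^2\le2\sum_{q\le\sigma'}|d_q-x_\sigma|^2+2\sum_{q\le\sigma'}|d_q-x_{\sigma'}|^2 .
\]
By Lemma~\ref{crude} at $\sigma$ and at $\sigma'$, the expectation of the right side on this event is at most $4\Gamma$. So the first trigger occurs with probability at most $1/4$. The same holds for the second trigger, by Lemma~\ref{crude} at $\sigma$. Thus $\sigma_I$ exists with probability at most $2^{-I}\le T^{-10}$.

If $\sigma_I$ does not exist, the first claim follows. Each stretch also has $\sum|d_q-x_{\sigma_i}|^2\le4\Gamma+2$. The sum in the second claim is therefore at most $2I(4\Gamma+2)+100I^2\Gamma\le R_0^2$.
\end{proof}

The next lemma compares exact DP values at neighboring inventories. Put $\gamma_t=8R_0/\sqrt t$.

\begin{lemma}[Exchange]\label{exchange}
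Under the hypotheses of Lemma~\ref{restart}, let $i\ne j$ be outcomes of the same type with $x_i\ge\gamma_t$. Then $y+A_j-A_i\ge0$ and
\[
V_t(y+A_j-A_i)+\nabla_ir(x)\ge V_t(y)+\nabla_jr(x)-C\gamma_t .
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_t$. Nonnegativity follows from $y\ge tAx\ge A_i$. A \emph{leader} runs the optimal policy from $y$. A \emph{follower} starts from $y+A_j-A_i$ and simulates the leader. Until their inventories merge, the follower acts as follows in period $s$.
\begin{itemize}
\item If $s\le t/2$ or $|x_s-x|>\gamma/2$, it gives up and uses the null action to the end.
\item Otherwise, if $|d_s-x|>\gamma/2$, it uses $d_s$ and gets the same outcome as the leader.
\item Otherwise it makes an \emph{attempt}, using $d_s+\frac\gamma2(\be_j-\be_i)\in\cD$. With probability $\gamma/2$ the leader gets $i$ and the follower gets $j$, and the inventories merge. In all other cases the outcomes agree.
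\end{itemize}
After merging, the follower copies the leader.

These actions are available. Before the follower gives up, $y_s\ge sAx_s\ge(t\gamma/4)A_i$. So the follower has at least $\bar a$ units of each resource used by $i$. On the other resources its inventory is $y_s+A_j$, which covers $j$ and everything the leader offers.

On the event of Lemma~\ref{restart}, $|x_s-x|\le\gamma/2$ for all $s>t/2$, and at most $t/16$ of these periods have $|d_s-x|>\gamma/2$. On that event the follower can give up only after at least $t/4$ failed attempts. This has probability at most $e^{-\gamma t/8}\le T^{-10}$. So the inventories merge w.h.p.

In each attempt, the follower's expected revenue exceeds the leader's by
\[
\tfrac\gamma2\big(\nabla_jr(x)-\nabla_ir(x)+O(\gamma)\big).
\]
The expected number of attempts times $\gamma/2$ equals the probability of merging, which is $1-O(T^{-10})$. Giving up costs at most $2MT$. Summing these contributions proves the lemma.
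\end{proof}

\begin{proof}[Proof of Proposition~\ref{tame}]
Apply Lemma~\ref{restart} at the initial state. It remains to show that, if $t\ge3t_{\min}$ and $x=x(t,y)$ is within $\rho/8$ of $\xF$, the optimal action $d$ at $(t,y)$ satisfies $|d-x|=O(\gamma_t)$.

Obtain $\bar x\in\cD$ from $x$ by moving entries smaller than $2\gamma_t$ onto their pivots. This action is available because $y\ge tAx$. For outcomes with $A_j\le y$, put $\varphi_j=V_{t-1}(y-A_j)+\nabla_jr(x)$. Suppose $\bar x_i>0$, and let $j$ be such an outcome of the same type. Lemmas~\ref{lip} and~\ref{exchange}, the latter at state $(t-1,y-A_j)$, give $\varphi_j-\varphi_i\le C\gamma_t$.

The vector $d-\bar x$ moves mass only from such outcomes $i$ to such outcomes $j$. Since $d$ maximizes $\varphi\cdot d-c(d)$,
\[
\tfrac\mu2|d-x|^2\le c(d)\le c(\bar x)+\varphi\cdot(d-\bar x)\le C\gamma_t^2+C\gamma_t(|d-x|+\gamma_t).
\]
Hence $|d-x|=O(\gamma_t)$.
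\end{proof}

\subsection{The Coarse Model}\label{sec:coarse}

From now on $g$, $c$, $H$ and $U$ refer to the initial state, and $R=C\ell^2$ is as in Proposition~\ref{tame}. Let $\cL^*=U-V_T(y_T)=O(\ell^2)$ be the optimal expected loss.

\textbf{Coordinates.} Let $\cN$ be the set of non-pivot outcomes. Let $\Phi(\Lambda,a)$ be the unique vector $z$ with $Bz=\Lambda$ and $z_\cN=a$. Every action has the form $\Phi(\lambda,w)$. Put $\wF=\xF_\cN$ and $\bar c(w)=c(\Phi(\lambda,w))$. For $w,w'\ge0$ near $\wF$, assumption A2 gives
\begin{equation}\label{clip}
|\bar c(w)-\bar c(w')|\le C\max\{|w-\wF|,|w'-\wF|\}\,|w-w'| .
\end{equation}

\textbf{Blocks.} Set $t_0=T$, $L_k=\lceil\delta t_{k-1}\rceil$ and $t_k=t_{k-1}-L_k$. Block $k$ consists of the periods $t_k<t\le t_{k-1}$. Let $K$ be the first index with $t_K\le\delta^{-8}$, and let $\tau=t_K$. Then $K=O(\ell/\delta)$ and $\tau\ge\delta^{-8}/2$. Table~\ref{tab} lists the scales used in block $k$.

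\begin{table}[ht]
\centering
\caption{Scales in block $k$.}\label{tab}
\begin{tabular}{l|l|l}
\hline
Notation&Definition&Meaning\\ \hline
$L_k$&$\lceil\delta t_{k-1}\rceil$&length of the block\\
$u_k$&$RL_k/\sqrt{t_k}$&range of the control\\
$\eta_k$&$\delta^2\sqrt{t_k}$&tolerance for errors\\
$h_k$&largest power of two $\le\delta^3\sqrt{t_k}$ for $k<K$; $h_K=1$&mesh of the inventory grid\\
$h_{k,j}$&$\max\{1,\lfloor h_k(\xF_j)^{1/2}\rfloor\}$&mesh for the noise in $j\in\cN$\\ \hline
\end{tabular}
\end{table}

The lengths $L_k$ are nonincreasing, and $h_k$ divides $h_{k-1}$. Consecutive values of $L_k$ and of $u_k$ differ by a factor $1+O(\delta)$. We also have $1\le\eta_k=O(\delta u_k/R)$. For any fixed $C$, taking $C_*$ large gives
\begin{equation}\label{small}
C\big(\sqrt{u_k\ell}+\ell+\delta^3\sqrt{t_k}\big)\le\eta_k .
\end{equation}
Indeed, $u_k\ell/\eta_k^2=O(R\ell\delta^{-3}t_k^{-1/2})=O(\delta\ell^3)$.

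\textbf{Reference noise.} Suppose action $d$ produces outcome $j$. Set the \emph{reference outcome} equal to $j$ with probability $\min\{1,\xF_j/d_j\}$. Otherwise draw it from the same type, with probabilities proportional to $(\xF-d)^+$. Under any policy, the reference outcomes are i.i.d.\ with law $\xF$, and each is independent of the past. Each has the type of the real outcome, and differs from it with probability $\frac12|d-\xF|_1$.

Let $N_k$ and $Z_k$ be the real and reference counts in block $k$, and put
\[
D_k=N_k-Z_k-\sum_{t\in\text{block }k}(d_t-\xF).
\]
This is a sum of martingale differences. As long as the actions are within $O(R/\sqrt{t_k})$ of $\xF$, its total conditional variance is $O(u_k)$. By (F) and \eqref{small}, w.h.p.
\begin{equation}\label{disc}
|D_k|_\infty\le\eta_k .
\end{equation}

\textbf{Rounding the noise.} Fix a type $\theta_0$. For an integer vector $z=\Phi(\Lambda,a)$ with sum $L_k$, define $\lfloor z\rfloor_k$ as follows. Round each $\Lambda_\theta$, $\theta\ne\theta_0$, down to a multiple of $h_k$. Adjust $\Lambda_{\theta_0}$ to preserve the sum. Round each $a_j$ down to a multiple of $h_{k,j}$.

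We carry rounding errors forward. Starting from $\kappa_0=0$, put
\[
\tilde Z_k=\lfloor Z_k+\kappa_{k-1}\rfloor_k,\qquad\kappa_k=Z_k+\kappa_{k-1}-\tilde Z_k .
\]
Since $h_K=1$, we have $\sum_k\tilde Z_k=\sum_kZ_k$. The rounding in block $k$ and the carry $\kappa_{k-1}$ each change coordinate $j$ by at most
\begin{equation}\label{shift}
C\delta^3\sqrt{t_k\xF_j}=O\Big(\delta^{5/2}\sqrt{L_k\xF_j}\Big).
\end{equation}
For pivots this uses $\xF_j\ge2\rho$.

Let $P_k$ be the multinomial law of $Z_k$. Let $\cT_k$ be the set of points $z$ in the range of $\lfloor\cdot\rfloor_k$ such that $P_k(z)>0$ and
\[
|z_j-L_k\xF_j|\le C_1\Big(\sqrt{L_k\xF_j\ell}+\ell\Big)\quad\text{for all }j.
\]
Here $C_1$ is a large constant. Let $\nu_k$ be the law on $\cT_k$ proportional to $P_k$.

\begin{lemma}\label{ratio}
Conditionally on the history before block $k$, we have $\tilde Z_k\in\cT_k$ w.h.p., and
\[
e^{-3\delta^2}\nu_k(z)\le\Pr[\tilde Z_k=z]\le e^{3\delta^2}\nu_k(z)\qquad(z\in\cT_k).
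\]
\end{lemma}

\begin{proof}
By \eqref{shift}, an integer coordinate $j$ can change only if $L_k\xF_j\ge\delta^{-5}/C$, which is much larger than $\ell$. The first claim follows from this, (F) and \eqref{shift}.

Fix $z\in\cT_k$. The number of integer vectors $z'$ with $\lfloor z'+\kappa_{k-1}\rfloor_k=z$ does not depend on $z$. For each such $z'$,
\[
\frac{P_k(z')}{P_k(z)}=\prod_{j:\,z_j'\ne z_j}(L_k\xF_j)^{z'_j-z_j}\frac{z_j!}{z'_j!}.
\]
If $z'_j\ne z_j$, every integer between them equals $L_k\xF_j\big(1+O(\sqrt{\ell/(L_k\xF_j)})\big)$. By \eqref{shift}, the logarithm of the ratio is $O(\delta^{5/2}\sqrt\ell)$, so it is at most $\delta^2$ in absolute value. Thus $\Pr[\tilde Z_k=z]$ is proportional to $P_k(z)$ up to a factor $e^{\pm\delta^2}$. Normalizing with the first claim gives the result.
\end{proof}

Below we use only that the exponent is $O(\delta^2)$. It is therefore enough to compute $P_k$ to relative accuracy $\delta^2$, which Stirling's series does.

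\textbf{The coarse DP.} The coarse model has $K$ stages. At stage $k$, a vector $z_k\sim\nu_k$ is drawn independently of the past. \emph{After seeing it}, the controller chooses
\begin{equation}\label{adm}
a_k\in h_k\Z_+^{\cN}\qquad\text{with}\qquad|a_k-z_{k,\cN}|_\infty\le2u_k .
\end{equation}
Such a choice always exists. The \emph{virtual counts} increase by $\Phi(Bz_k,a_k)$, which is nonnegative. The controller pays
\[
c_k=L_k\,\bar c(v_k^+),\qquad\text{where }v_k=\wF+(a_k-z_{k,\cN})/L_k .
\]

Let $\tilde N$ be the final virtual counts and $\tilde y=y_T-A\tilde N$. Call $\tilde y$ \emph{acceptable} if $\tilde y\ge0$ and $|x(\tau,\tilde y)-\xF|\le R/\sqrt\tau$. With $r_0=r(\xF)-g\cdot\xF$, define $S(y)=V_\tau(y)-\tau r_0$. Let $\tilde S(y)=S(y)$ if $y$ is acceptable, and $\tilde S(y)=-8MT$ otherwise. The coarse model is
\begin{equation}\label{coarse}
\tilde V=Tr_0+\max\E\Big[g\cdot\tilde N-\sum_kc_k+\tilde S(\tilde y)\Big].
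\end{equation}

\begin{lemma}\label{size}
The value $\tilde V$, an optimal coarse policy, and the optimal real policy for the last $\tau$ periods can be computed with $\delta^{-O(m+n)}$ operations.
\end{lemma}

\begin{proof}
For $t\le\tau$, inventory above $\bar a\tau$ is irrelevant. So \eqref{bellman} has at most $\tau(\bar a\tau+1)^m$ relevant states.

In each stage, every rounded coordinate of $z_k$ and every coordinate of $a_k$ takes $\delta^{-O(1)}$ values. This follows from the definitions of the meshes, with $L_K=O(\delta^{-7})$ for the last stage.

It remains to count coarse states. Stage rewards and admissible choices do not depend on inventory. The terminal reward depends on each coordinate of $\tilde y$ only through its projection onto $[-1,\bar a\tau]$. Every admissible increment at stage $k$ is $L_k\xF+O(\sqrt{t_k})$. So the total consumption after stage $k$ is always $(t_k-\tau)A\xF+O(\sqrt{t_k}/\delta)$.

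Hence a coordinate of the virtual inventory after stage $k$ matters only inside an interval of length $O(\sqrt{t_k}/\delta+\tau)$. All values above the interval are interchangeable, and so are all values below it. Finally, this inventory lies in
\[
y_T-(T-t_k)A_{i_0}+h_k\Z^m,
\]
where $i_0$ is the pivot of $\theta_0$. This is because $A$ is integral and the meshes are nested. Each coordinate therefore has $\delta^{-O(1)}$ classes, and backward induction has the stated cost.
\end{proof}

\textbf{Coarse loss.} For counts $N\ge0$ with sum $T-\tau$, put $\bar H(N)=\E H(y_T,BN+\Lambda')$, where $\Lambda'$ counts the types of $\tau$ further customers. Define
\[
\Psi(N)=\bar H(N)-g\cdot N-S(y_T-AN)\qquad(AN\le y_T).
\]
Define $\tilde\Psi$ in the same way with $\tilde S$ in place of $S$, without the restriction $AN\le y_T$.

Suppose a real policy has counts $N$ after block $K$ and then acts optimally. Its conditional expected loss in \eqref{loss} is $\sum_{t>\tau}c(d_t)+\Psi(N)$, and $\Psi\ge0$. Also $0\le\tilde\Psi\le CT$, and $\tilde\Psi(\tilde N)\ge6MT$ when $\tilde y$ is not acceptable.

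Call $\sum_kc_k+\tilde\Psi(\tilde N)$ the \emph{coarse loss}, and let $\tilde\cL$ be its minimal expectation. The term $\bar H(\tilde N)$ depends only on $\sum_kBz_k$, which the controller cannot affect. So an optimal policy for \eqref{coarse} attains $\tilde\cL$. The function $H$ is needed only in the analysis.

\subsection{The Coarse Model Imitates the Optimal Policy}\label{sec:lower}

\begin{lemma}\label{lower}
$\tilde\cL\le\cL^*+O(\delta\ell^3)$.
\end{lemma}

\begin{proof}
Run the optimal real policy, and feed $z_k=\tilde Z_k$ to the coarse model. Suppose that, as long as these inputs lie in $\cT_k$, we choose any admissible $a_k$ using the real history through block $k$. We claim that
\begin{equation}\label{transfer}
\tilde\cL\le e^{3K\delta^2}\,\E\big[\one\{\tilde Z_k\in\cT_k\text{ for all }k\}\cdot\text{coarse loss}\big].
\end{equation}
To see this, let $J_k\ge0$ be the minimal expected coarse loss given the first $k$ inputs and choices. Suppose the first $k-1$ inputs lie in their sets. By Lemma~\ref{ratio},
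\[
J_{k-1}=\sum_z\nu_k(z)\min_aJ_k(z,a)\le e^{3\delta^2}\,\E\big[\one\{\tilde Z_k\in\cT_k\}J_k(\tilde Z_k,a_k)\mid\text{history before block }k\big].
\]
Iterating gives \eqref{transfer}.

Let $Y_k$ be the cumulative real non-pivot counts after block $k$. Let $\tilde Y_k$ be $Y_k$ rounded down to multiples of $h_k$, with $\tilde Y_0=0$. Choose $a_k=\tilde Y_k-\tilde Y_{k-1}$ whenever this is admissible, and any admissible vector otherwise. Since the meshes are nested, $\tilde Y_k-\tilde Y_{k-1}\in h_k\Z_+^\cN$.

With probability $1-O(T^{-9})$, the bounds of Proposition~\ref{tame} hold, and every block has $\tilde Z_k\in\cT_k$ and satisfies \eqref{disc}. Work on this event. Let $\bar w_k$ be the average non-pivot action in block $k$. Then
\[
\tilde Y_k-\tilde Y_{k-1}-z_{k,\cN}=L_k(\bar w_k-\wF)+O(\eta_k).
\]
The first term on the right has entries at most $u_k$ in absolute value, so \eqref{adm} holds. Moreover $v_k=\bar w_k+O(\delta/\sqrt{t_k})$ and $\bar w_k\ge0$. By \eqref{clip} and Jensen's inequality,
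\[
c_k\le L_k\bar c(\bar w_k)+O(\delta^2R)\le\sum_{t\in\text{block }k}c(d_t)+O(\delta^2R).
\]

At the end, $\tilde Y_K=Y_K$ and the type counts agree. So $\tilde N$ equals the real count vector $N$. Its inventory is acceptable by Proposition~\ref{tame}, which gives $\tilde\Psi(\tilde N)=\Psi(N)$.

Off the event, the coarse loss is $O(T)$. Thus \eqref{transfer} gives
\[
\tilde\cL\le(1+O(\delta\ell))\big(\cL^*+O(\delta\ell R)+O(T^{-8})\big).
\]
The lemma follows from $\cL^*=O(\ell^2)$, $R=O(\ell^2)$ and $T^{-1}\le\delta$.
\end{proof}

\subsection{The Seller Imitates the Coarse Model}\label{sec:policy}

The coarse controller acts after seeing the noise, so the seller must carry out its decisions one block late. A sale cannot be undone, and one sale too many can cost a fixed amount. The seller therefore keeps every non-pivot count at or below its virtual counterpart. Let $G_k$ denote this \emph{lag} after block $k$, with $G_0=0$. Define the \emph{floor}
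\[
F_k=(L_k\wF-2u_k\one)^+,
\]
which is the part of the fluid demand that is served without delay.

\textbf{The policy $\pi$.}
\begin{enumerate}
\item Carry out the computation of Lemma~\ref{size}.
\item In block $k=1,\dots,K$, use the constant action $\Phi(\lambda,w_k)$, where
\[
w_k=(G_{k-1}+F_k-4\eta_k\one)^+/L_k .
\]
Draw the reference outcomes along the way. At the end of the block, feed $z_k=\tilde Z_k$ to the optimal coarse policy, obtain $a_k$, and set $G_k=G_{k-1}+a_k-N_{k,\cN}$.
\item In the last $\tau$ periods, follow the optimal DP policy.
\end{enumerate}
If some $\tilde Z_k\notin\cT_k$, or a prescribed action is outside $\cD$ or unavailable, the policy uses the null action from then on.

\begin{lemma}\label{upper}
$U-V^\pi\le(1+O(\delta\ell))\tilde\cL+O(\delta\ell^5)$.
\end{lemma}

\begin{proof}
We first study the process in which availability is ignored during the $K$ blocks. It agrees with the real process until an action is unavailable. Call block $k$ \emph{good} if $\tilde Z_k\in\cT_k$ and \eqref{disc} holds.

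\emph{Step 1: the lag.} We show by induction that, while the blocks are good, $G_k\ge0$ and $G_k=O(u_k)$. We also show that $G_{k,j}\ge1$ once $j\in\cN$ has been offered. Put
\[
\omega_k=L_k\wF-F_k=\min\{L_k\wF,2u_k\one\},\qquad
\beta_k=G_{k-1}+F_k-L_kw_k=\min\{G_{k-1}+F_k,4\eta_k\one\}.
\]
The induction hypothesis gives $0\le\beta_k\le4\eta_k\one$, and by definition
\begin{equation}\label{rate}
L_k(w_k-\wF)=G_{k-1}-\omega_k-\beta_k .
\end{equation}
So $w_k-\wF=O(R/\sqrt{t_k})$. The action therefore lies in $\cD$, and block $k$ is good w.h.p.

In a good block, \eqref{small}--\eqref{shift} give $N_{k,\cN}=z_{k,\cN}+L_k(w_k-\wF)+E_k$ with $|E_k|_\infty\le2\eta_k$. Substituting \eqref{rate} yields
\begin{equation}\label{lag}
G_k=(a_k-z_{k,\cN})+\omega_k+\beta_k-E_k .
\end{equation}
Hence $G_k=O(u_k)$.

Next, $a_{k,j}-z_{k,j}+\omega_{k,j}\ge-\eta_k$ for every $j\in\cN$. If $\omega_{k,j}=2u_k$, this follows from \eqref{adm}. Otherwise $\omega_{k,j}=L_k\wF_j<2u_k$. In that case $z_k\in\cT_k$ and \eqref{small} give $z_{k,j}\le\omega_{k,j}+\eta_k$, while $a_{k,j}\ge0$.

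If $w_{k,j}>0$, then $\beta_{k,j}=4\eta_k$, and \eqref{lag} gives $G_{k,j}\ge\eta_k\ge1$. If $w_{k,j}=0$, then outcome $j$ does not occur in the block, and $G_{k,j}\ge G_{k-1,j}$. This completes the induction.

It follows that all blocks are good with probability $1-O(T^{-9})$. In Steps 2--4, assume that they are, and that $\tilde y$ is acceptable.

\emph{Step 2: availability.} The real and virtual type counts agree after block $K$. So the real counts are $N=\tilde N-\Phi(0,G_K)$, and the real inventory is
\begin{equation}\label{final}
y_\tau=\tilde y+\sum_{j\in\cN}G_{K,j}(A_j-A_{i(j)}).
\end{equation}
Consider a resource used by some pivot. Its coordinate in $\tilde y\ge\tau Ax(\tau,\tilde y)$ is at least $\rho\tau$. The sum in \eqref{final} is $O(\delta R\sqrt\tau)$, so at least $\bar a$ units remain.

On any other resource, $y_\tau\ge\sum_jG_{K,j}A_j$. By Step 1, this covers one more unit of every outcome ever offered. Inventories only decrease, so all actions were available. The process we studied is therefore the real one.

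\emph{Step 3: the cost in the blocks.} By \eqref{rate}, $w_1-\wF=O(R/\sqrt{t_1})$. So the first block costs $O(\delta R^2)$. For $k<K$ we have $\omega_k-\omega_{k+1}=O(\delta u_k)$. Equations \eqref{rate} and \eqref{lag} then give
\[
L_{k+1}(w_{k+1}-\wF)=a_k-z_{k,\cN}+O(\delta u_k).
\]
Thus $w_{k+1}=v_k+O(\delta R/\sqrt{t_k})$. Since $w_{k+1}\ge0$, the same holds with $v_k^+$ in place of $v_k$. By \eqref{clip} and $L_{k+1}\le L_k$,
\[
L_{k+1}\bar c(w_{k+1})\le c_k+O(\delta^2R^2).
\]
Summing over the blocks gives $\sum_{t>\tau}c(d_t)\le\sum_kc_k+O(\delta\ell R^2)$.

\emph{Step 4: the final lag.} By \eqref{final}, we can pass from $\tilde y$ to $y_\tau$ in $O(\delta R\sqrt\tau)$ steps, each of which adds some $A_j-A_{i(j)}$. Apply Lemma~\ref{exchange} at each step. The intermediate inventories are nonnegative by that lemma, and their fluid solutions are within $2R/\sqrt\tau$ of $\xF$ by Lemma~\ref{lip}. So the hypotheses hold, and the gradients differ from $g$ by $O(R/\sqrt\tau)$. Adding the inequalities gives
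\[
g\cdot N+V_\tau(y_\tau)\ge g\cdot\tilde N+V_\tau(\tilde y)-O(\delta R^2).
\]
Since $BN=B\tilde N$, this means $\Psi(N)\le\tilde\Psi(\tilde N)+O(\delta R^2)$.

\emph{Step 5: expectations.} Suppose all blocks are good. If $\tilde y$ is acceptable, Steps 3 and 4 bound the conditional expected real loss by the coarse loss plus $O(\delta\ell R^2)$. If it is not, the real loss is at most $6MT$, which is at most the coarse loss. The event that some block is not good contributes $O(T^{-8})$.

The coarse loss is a nonnegative function of $(\tilde Z_1,\dots,\tilde Z_K)$. By Lemma~\ref{ratio}, its expectation over the event that all $\tilde Z_k\in\cT_k$ is at most $e^{3K\delta^2}\tilde\cL$. This proves the lemma.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{value}}\label{sec:end}

Lemmas~\ref{lower} and~\ref{upper}, together with $\cL^*=O(\ell^2)$, give
\[
\cL^*\le U-V^\pi\le\tilde\cL+O(\delta\ell^5)\le\cL^*+O(\delta\ell^5).
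\]
Take $C_*$ large. Then
\[
V_T(y_T)-V^\pi=(U-V^\pi)-\cL^*\le\varepsilon\qquad\text{and}\qquad|\tilde\cL-\cL^*|\le\varepsilon .
\]
Lemma~\ref{size} bounds the planning cost. In each period the policy checks availability, draws a reference outcome or consults a table, and updates its counts. It changes its action at most $K+\tau+1$ times. This proves Theorem~\ref{main}.

With a single type, $\bar H$ is the constant $H(y_T,T)$. Hence $\tilde V=U-\tilde\cL$, whereas $V_T(y_T)=U-\cL^*$. This proves Theorem~\ref{value}. \qed

\section{Extension to Accept/Reject Decisions with Continuous Rewards}

Suppose that a request of type $\theta$ asks for a fixed integer bundle and offers a random reward. The seller sees the reward and then accepts or rejects the request. Assume there are finitely many types. Assume also that each reward distribution is supported on finitely many bounded intervals, with a density bounded above and away from zero on them. This is the model of Jiang, Ma and Zhang (2022), restricted to integer bundles and bounded densities. It includes the instances for which Zhang (2026) proves that every online policy is $\Omega(\ln^2T)$ below the hindsight optimum.

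\begin{corollary}
In this model, for every $T\ge3$, every integer inventory and every $\varepsilon\in(0,1]$, a policy within $\varepsilon$ of the optimal online policy can be computed with $(C\ln T/\varepsilon)^{O(m+n)}$ operations. Here $n$ is twice the total number of intervals, and $C$ does not depend on the inventory.
\end{corollary}

\begin{proof}
Split each type by interval, and give each resulting type two outcomes, accept and reject. Let $q_\theta$ be the quantile function of its reward. Among rules that accept type $\theta$ with overall probability $d_\theta\in[0,\lambda_\theta]$, it is best to accept the highest rewards. So the optimal online value solves \eqref{bellman} with $\cD=\cS$ and
\[
r(d)=\sum_\theta\lambda_\theta\int_{1-d_\theta/\lambda_\theta}^1q_\theta(v)\,dv .
\]
Each $q_\theta$ is Lipschitz, with derivative bounded away from zero. Thus A1 and A2 hold at every inventory with the same constants, and Theorem~\ref{main} applies.
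\end{proof}

\section{Conclusion}

For a fixed network with strongly concave and locally smooth revenue, the optimal pricing policy can be matched to any additive accuracy in time polylogarithmic in the horizon. Degeneracy of the fluid model is no obstacle. The logarithmic gaps to the fluid and hindsight benchmarks do not limit how closely a computable policy can approach the optimum.

Our exponents are large. The exact final stretch has length about $(C\ln^5T/\varepsilon)^8$, so the policy as analyzed is not a practical replacement for re-solving. It would be useful to reduce these exponents and to make them depend on $m$ alone. Time-varying demand, general demand noise, and revenue that is not strongly concave are not covered by our proofs.

\section*{Appendix: Dependence on the Size of the Network}

The following is the standard reduction from independent set, adapted to pricing.

\begin{proposition}
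Consider one type and independent linear demands. Unless $\mathrm P=\mathrm{NP}$, no algorithm computes $V_T(y_T)$ to within $1/3$ in time polynomial in $m,n,T$. Unless $\mathrm{RP}=\mathrm{NP}$, no policy that runs in such time has regret at most $1/4$ on all instances.
\end{proposition}

\begin{proof}
Take a graph with $k$ vertices, none isolated, and independence number $\alpha$. Create a product for each vertex and a resource with one unit for each edge. A product uses the edges at its vertex, and sells with probability $(1-p)/k$ at price $p\in[0,1]$. The products sold form an independent set, so $V_T\le\alpha$.

Let $T=\lceil8k^2\ln(8k)\rceil$. Offer only the products of a maximum independent set, each at price $1-1/(8k)$ until it sells. This earns at least $\alpha(1-1/(8k))^2\ge\alpha-1/4$. Hence an estimate of $V_T$ within $1/3$ determines $\alpha$. A policy with regret at most $1/4$ sells at least $\alpha-1/2$ products on average. It therefore sells a maximum independent set with probability at least $1/2$.
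\end{proof}

\section*{References}
\small

Ao, R., J. Jiang, D. Simchi-Levi (2026). The value of information in resource-constrained pricing. arXiv:2603.24974.

Atar, R., M. Reiman (2012). Asymptotically optimal dynamic pricing for network revenue management. \emph{Stochastic Systems} 2(2).

Besbes, O., Y. Kanoria, A. Kumar (2022). Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. arXiv:2205.09078.

Bray, R. (2025). Logarithmic regret in multisecretary and online linear programs with continuous valuations. \emph{Operations Research}.

Bumpensanti, P., H. Wang (2020). A re-solving heuristic with uniformly bounded loss for network revenue management. \emph{Management Science} 66(7).

Chen, Y., W. Wang (2025). Beyond non-degeneracy: Revisiting certainty equivalent heuristic for online linear programming. arXiv:2501.01716.

Cook, W., A. Gerards, A. Schrijver, \'E. Tardos (1986). Sensitivity theorems in integer linear programming. \emph{Mathematical Programming} 34.

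Freedman, D. (1975). On tail probabilities for martingales. \emph{Annals of Probability} 3(1).

Fu, H., J. Li, P. Xu (2018). A PTAS for a class of stochastic dynamic programs. arXiv:1805.07742.

Gallego, G., G. van Ryzin (1994). Optimal dynamic pricing of inventories with stochastic demand over finite horizons. \emph{Management Science} 40(8).

Gallego, G., G. van Ryzin (1997). A multiproduct dynamic pricing problem and its applications to network yield management. \emph{Operations Research} 45(1).

Halman, N., D. Klabjan, C.-L. Li, J. Orlin, D. Simchi-Levi (2014). Fully polynomial time approximation schemes for stochastic dynamic programs. \emph{SIAM Journal on Discrete Mathematics} 28(4).

Jasin, S. (2014). Reoptimization and self-adjusting price control for network revenue management. \emph{Operations Research} 62(5).

Jiang, J., W. Ma, J. Zhang (2022). Degeneracy is OK: Logarithmic regret for network revenue management with indiscrete distributions. arXiv:2210.07996.

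Krylov, N. (1999). Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. \emph{Electronic Journal of Probability} 4.

Kushner, H., P. Dupuis (2001). \emph{Numerical Methods for Stochastic Control Problems in Continuous Time}. Springer.

Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.

Vera, A., S. Banerjee (2021). The Bayesian prophet: A low-regret framework for online decision making. \emph{Management Science} 67(3).

Wang, Y., H. Wang (2022). Constant regret resolving heuristics for price-based revenue management. \emph{Operations Research} 70(6). arXiv:2009.02861.

Yan, C., W. Wang, L. Ying (2024). Achieving $\tilde O(1/N)$ optimality gap in restless bandits through Gaussian approximation. arXiv:2410.15003.

Yen, N. D. (1995). Lipschitz continuity of solutions of variational inequalities with a parametric polyhedral constraint. \emph{Mathematics of Operations Research} 20(3).

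Zhang, J. (2026). Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.

\end{document}
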